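\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ddef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\KG}{\operatorname{KG}}
\newcommand{\susp}{\operatorname{susp}}

\begin{document}

\title{The homology of coprime-free sets and of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n$ be the simplicial complex of those subsets of $\{1,\dots,n\}$ in
which every two elements have a common prime factor. Goh and Saks computed
its homology in dimensions $0$ and $1$ and left the higher groups
undetermined.

We show that $X_n$ has homology in any given dimension $j\ge2$ once $n$ is
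large. The groups in dimensions $2$ and $3$ are computed for all $n$. In
high dimensions every stable homotopy type occurs: each finite complex has
an iterated suspension that is, up to homotopy, a retract of $X_n$ for all
large $n$. In particular there is torsion of every order. For the sum of the
Betti numbers we obtain
$$\log\log\sum_j\beta_j(X_n)\asymp\frac{\log n}{\log\log n}.$$
The last results rest on a theorem about Kneser graphs. We prove that their
independence complexes also contain all finite complexes as stable retracts,
so that in general they are not homotopy equivalent to wedges of spheres.
\end{abstract}

\maketitle

\section{Introduction}

A set of positive integers is \emph{coprime-free} if $\gcd(a,b)>1$ for any
two distinct elements $a,b$. Let $X_n$ be the family of all coprime-free
subsets of $[n]=\{1,\dots,n\}$. For example, $\{6,10,15\}\in X_{15}$. The
family was enumerated by Cameron and Erd\H os \cite{CE} and, more precisely,
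by Calkin and Granville \cite{CG}. It has $(1+o(1))2^{\lfloor n/2\rfloor}$
members, so almost all of them consist of even numbers.

Clearly $X_n$ is a simplicial complex. Goh and Saks \cite{GS} studied the
homology of the complexes formed by several of the families in \cite{CE}.
They found it completely for primitive sets, pairwise coprime sets and
product-free sets, where nothing occurs above dimension $0$. For coprime-free
sets they computed $\tH_0(X_n)$, proved that $\tH_1(X_n)=0$, and recorded an
example of Adamaszek which shows that $\tH_2(X_{143})\neq0$. Their work
leaves open in which dimensions $X_n$ has homology, which groups occur, and
how large they are. These are the questions that we answer here.

Homology is reduced and has integer coefficients, and
$\beta_j=\operatorname{rank}\tH_j$. We prove the following.

\begin{enumerate}
\item For every $j\ge2$ we have $\beta_j(X_n)\to\infty$ as $n\to\infty$.
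The groups $\tH_2(X_n)$ and $\tH_3(X_n)$ are free, with explicit bases, and
\begin{align*}
\beta_2(X_n)&\sim\frac{2}{3}\,(2-\sqrt2)^3\,\frac{n^{3/2}}{(\log n)^3},\\
\beta_3(X_n)&\sim\frac{729}{8}\,(1-2^{-1/3})^3(1-2^{-2/3})\,
\frac{n^{5/3}}{(\log n)^4}.
\end{align*}
\item For every finite simplicial complex $\Delta$ there is an $s$ such
that, for all large $n$, the complex $X_n$ retracts onto a subcomplex
homotopy equivalent to the $s$-fold suspension of $\Delta$. Hence every
finitely generated abelian group is a direct summand of the homology of
$X_n$ for all large $n$.
\item As $n\to\infty$,
$$(\log2-o(1))\frac{\log n}{\log\log n}\le\log\log\sum_j\beta_j(X_n)
\le(\log4+o(1))\frac{\log n}{\log\log n}.$$
The same bounds hold for the logarithm of the largest $j$ with
$\tH_j(X_n)\ne0$.
\end{enumerate}
We have not been able to determine the constant in (3), nor the exact order
of $\beta_j(X_n)$ for fixed $j\ge4$.

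Statement (1) is proved in Section 3, and (2) and (3) in Section 4. The latter
two depend on a result that involves no number theory. The \emph{Kneser graph}
$\KG(N,k)$ has the $k$-subsets of an $N$-set as vertices, two being adjacent
if they are disjoint. Its independent sets are the intersecting families, and
they form a complex $\Ind(\KG(N,k))$. For $N=2k$ this is a sphere, and
Barmak \cite{Ba} showed that for $k=2$ it is homotopy equivalent to a wedge
of $2$-spheres. For $k\ge3$, Feng and Wang \cite{FW} bounded certain Betti
numbers from below by exhibiting cross-polytopes. In Section 5 we show that
for large $k$ the picture of a wedge of spheres fails completely: an iterated
suspension of any prescribed finite complex is, up to homotopy, a retract of
$\Ind(\KG(N,k))$ for all $N>2k$.

\section{Preliminaries}

All graphs and complexes are finite. The \emph{independence complex}
$\Ind(G)$ of a graph $G$ has the independent sets of $G$ as its faces. A
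disjoint union of graphs corresponds to the join of their independence
complexes. In particular, adding a component that is a single edge amounts
to a suspension. We write $\susp^s\Delta$ for the $s$-fold suspension of
$\Delta$, and $\Delta^{*m}$ for the join of $m$ copies of $\Delta$. Recall
that the homology of a retract is a direct summand of the homology of the
whole space.

Two facts from combinatorial topology will be quoted.

\begin{thm}\label{top}
\begin{itemize}
\item[(a)] {\rm(Lew \cite{Le})} Let $\mathcal H$ be a family of $r$-sets.
The complex of pairwise intersecting subfamilies of $\mathcal H$ is
$\frac12\binom{2r}{r}$-collapsible. In particular, its homology vanishes in
all dimensions $j\ge\frac12\binom{2r}{r}$.
\item[(b)] {\rm(Csorba \cite{Cs})} If $G'$ arises from $G$ by subdividing
one edge into a path with four edges, then $\Ind(G')\simeq\susp\Ind(G)$.
\end{itemize}
\end{thm}

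We also use the Lov\'asz Local Lemma \cite[Cor.~5.1.2]{AS}. Suppose that each
of finitely many events has probability at most $p$ and is mutually
independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with
positive probability none of the events occurs.

From number theory we need, besides the Prime Number Theorem, the following
estimates. Here $\omega(a)$ is the number of distinct prime factors of $a$,
and $\vartheta(x)=\sum_{p\le x}\log p$.

\begin{thm}\label{nt}
\begin{itemize}
\item[(a)] {\rm(See \cite[\S22.10]{HW})}
$\max_{a\le n}\omega(a)\sim\log n/\log\log n$.
\item[(b)] {\rm(Saffari and Vaughan \cite[Lemma 5]{SV})} Uniformly for
$y^{-1/2}\le\delta\le1$,
$$\int_{y/2}^{y}\bigl(\vartheta(x+\delta x)-\vartheta(x)-\delta x\bigr)^2dx
=O\Bigl(\frac{\delta^2y^3}{(\log y)^2}\Bigr).$$
\end{itemize}
\end{thm}

The result in \cite{SV} is stronger than (b), both in the range of $\delta$
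and in the saving.

\section{The coprime-free complex $X_n$}

Assume that $n\ge2$. The number $1$ is an isolated vertex of $X_n$. Let $Y_n$
be the subcomplex induced on $\{2,\dots,n\}$.

\begin{ddef}
A positive integer $t$ is a \emph{transversal} of a set $F$ if $\gcd(t,a)>1$
for all $a\in F$. A face of $Y_n$ is \emph{critical} if all its elements are
odd and it has no transversal $t\le n/2$.
\end{ddef}

The empty face has the transversal $1$, so it is not critical. A proper
divisor of a number $a\le n$ is at most $n/2$. Therefore, for a critical face
$F$,
\begin{equation}\label{div}
\text{if a transversal $t$ of $F$ divides $a\in F$, then $t=a$.}
\end{equation}
The product of the distinct prime factors of $a\in F$ is such a transversal.
Thus critical faces consist of odd squarefree numbers in $(n/2,n]$. The same
numbers index the homology of the divisibility complex of squarefree
integers, and the prime $2$ serves as an apex in the next proof as it does
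there; see Bj\"orner \cite[Theorem 3.1]{Bj}.

\begin{prop}\label{crit}
The faces of $Y_n$ that are not critical form a contractible subcomplex
$Z_n$. Hence $Y_n$ is homotopy equivalent to the CW complex $Y_n/Z_n$, which
consists of a base point and one cell of dimension $|F|-1$ for each critical
face $F$.
\end{prop}

\begin{proof}
Call the set of odd elements of a face its odd part. If a face contains an
even number $2t$, then $t\le n/2$ is a transversal of its odd part. So a face
lies in $Z_n$ if and only if its odd part has a transversal $t\le n/2$. This
condition passes to subsets, and $Z_n$ is a subcomplex.

Let $O\in Z_n$ consist of odd numbers, and let $E(O)$ be the set of even
transversals of $O$ in $[n]$. This set is not empty, since it contains $2t$.
The faces with odd part $O$ are the sets $O\cup E$ with $E\subseteq E(O)$.
We can therefore build $Z_n$ from the simplex $E(\varnothing)$ by adding the
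simplices $O\cup E(O)$, $O\ne\varnothing$, in order of increasing $|O|$. Each
is attached along the join of the boundary of $O$ with the simplex $E(O)$.
This join is a cone, so the homotopy type does not change.
\end{proof}

\begin{ddef}
Let $r\ge2$. An \emph{$r$-wheel} is a set of the form
$$\{pq_1,\ pq_2,\ \dots,\ pq_r,\ q_1q_2\cdots q_r\}\subseteq(n/2,n],$$
where $p,q_1,\dots,q_r$ are distinct odd primes. Let $w_r(n)$ be the number
of $r$-wheels.
\end{ddef}

\begin{lem}\label{wheel}
A wheel is a critical face and a maximal face of $Y_n$, and none of its proper
subsets is critical.
\end{lem}

\begin{proof}
A wheel is evidently a face. A transversal divisible by $p$ is divisible by
some $pq_i$, and a transversal not divisible by $p$ is divisible by
$q_1\cdots q_r$. Hence the only transversals in $[n]$ are the elements of the
wheel. This gives the first two claims. If $q_1\cdots q_r$ is removed, then
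$p$ becomes a transversal. If $pq_i$ is removed, then $q_1\cdots q_r/q_i$
becomes one. Both numbers are at most $n/3$.
\end{proof}

\begin{lem}\label{small}
A critical face with at most four elements is a single prime in $(n/2,n]$, a
$2$-wheel or a $3$-wheel.
\end{lem}

\begin{proof}
Let $F$ be such a face. If a prime $p$ divides all elements of $F$, then
$F=\{p\}$ by \eqref{div}. This covers the case $|F|\le2$.

Next let $F=\{a_1,\dots,a_r,b\}$ with $r\ge2$, and suppose that a prime $p$
divides all the $a_i$ but not $b$. Choose primes $q_i\mid\gcd(a_i,b)$. Then
$pq_i$ is a transversal dividing $a_i$, so $a_i=pq_i$. In particular the
$q_i$ are distinct. Now $q_1\cdots q_r$ is a transversal dividing $b$, so it
equals $b$, and $F$ is a wheel. This covers the case $|F|=3$.

There remains the case $F=\{a_1,a_2,a_3,a_4\}$ with no prime dividing three
elements. Choose primes $p_{ij}\mid\gcd(a_i,a_j)$ for $i<j$. These six primes
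are distinct; let $\Pi$ be their product. The numbers $p_{12}p_{34}$,
$p_{13}p_{24}$ and $p_{14}p_{23}$ are transversals, so $\Pi>n^3/8$. On the
other hand $\Pi^2\le a_1a_2a_3a_4\le n^4$. Hence $n<8$, which is impossible
since $a_1$ has three prime factors.
\end{proof}

\begin{thm}\label{low}
For all $n\ge2$,
$$\tH_2(X_n)\cong\Z^{w_2(n)}\quad\text{and}\quad\tH_3(X_n)\cong\Z^{w_3(n)}.$$
For every $r\ge2$ we have $\beta_r(X_n)\ge w_r(n)$.
\end{thm}

\begin{proof}
By Lemma \ref{wheel} the cell of an $r$-wheel in $Y_n/Z_n$ is attached at the
base point, and no cell is attached to its interior. It is therefore a wedge
summand $S^r$. A critical vertex is a prime greater than $n/2$, which is an
isolated point. By Lemma \ref{small} all other cells, apart from the base
point, have dimension at least $4$.
\end{proof}

In a wheel the largest $q_i$ is less than twice the smallest, and for $r=2$
the roles of the three primes are symmetric. The first three odd primes
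within a factor $2$ of each other are $7,11,13$. So $\tH_2(X_n)$ first appears
at $n=143$, from $\{77,91,143\}$, in agreement with Adamaszek's example.
Likewise $\tH_3(X_n)$ first appears at $n=1001$, from
$\{7\cdot73,\,11\cdot73,\,13\cdot73,\,1001\}$.

\begin{thm}\label{asym}
For fixed $r\ge2$ and $n\to\infty$,
$$w_r(n)\sim\frac{r^{2r+1}}{(r-1)^2g_r}\,
\bigl(1-2^{-1/r}\bigr)^r\bigl(1-2^{-(r-1)/r}\bigr)\,
\frac{n^{2-1/r}}{(\log n)^{r+1}},$$
where $g_2=6$ and $g_r=r!$ for $r\ge3$.
\end{thm}

\begin{proof}
Each $r$-wheel comes from exactly $g_r$ tuples $(p,q_1,\dots,q_r)$. Put
$q_i=n^{1/r}x_i$ and $p=n^{1-1/r}y$. The size conditions then say that
$$u_i=yx_i\quad(1\le i\le r)\qquad\text{and}\qquad v=x_1\cdots x_r$$
all lie in $(\frac12,1]$. Since $y^r=u_1\cdots u_r/v$, they define a region
in which all coordinates are bounded and bounded away from $0$. Let $V$ be
its volume. By the Prime Number Theorem the number of tuples of primes in the
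region is asymptotic to
$$V\cdot\Bigl(\frac{r\,n^{1/r}}{\log n}\Bigr)^r\cdot
\frac{r\,n^{1-1/r}}{(r-1)\log n}.$$
Tuples with a repeated prime are negligible. In logarithmic coordinates the
map $(x,y)\mapsto(u,v)$ is linear, with determinant $\pm r$. Hence
\begin{align*}
V&=\frac1r\Bigl(\int_{1/2}^1u^{1/r-1}du\Bigr)^r\int_{1/2}^1v^{-1/r}dv\\
&=\frac{r^r}{r-1}\bigl(1-2^{-1/r}\bigr)^r\bigl(1-2^{-(r-1)/r}\bigr).\qedhere
\end{align*}
\end{proof}

Theorems \ref{low} and \ref{asym} give statement (1) of the introduction. They
also give the first half of the following estimate.

\begin{cor}
For fixed $j\ge2$ and $n\to\infty$,
$$\frac{n^{2-1/j}}{(\log n)^{j+1}}\ll\beta_j(X_n)\le n^{(j+1)/2+o(1)}.$$
\end{cor}

\begin{proof}
For the upper bound we count critical faces $F$ with $j+1$ elements. If a
prime $p$ divided only one element $a$ of $F$, then $a/p$ would be a
transversal, contrary to \eqref{div}. So the product of the elements of $F$
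is a square times a cube. There are $O(n^{(j+1)/2})$ such numbers up to
$n^{j+1}$, and each has $n^{o(1)}$ factorizations into $j+1$ factors.
\end{proof}

\section{Torsion and the sum of the Betti numbers}

This section uses the following theorem, whose proof is postponed to
Section 5.

\begin{thm}\label{kneser}
For every nonempty simplicial complex $\Delta$ there are constants $c>0$ and
$k_0$ with the following property. If $k\ge k_0$, $N>2k$ and
$1\le m\le c\binom{2k}{k}$, then $\Ind(\KG(N,k))$ retracts onto a subcomplex
that is homotopy equivalent to $\susp^s(\Delta^{*m})$ for some $s$.
\end{thm}

Kneser graphs enter through the primes in the interval
$$J_k=\bigl((n/2)^{1/k},\,n^{1/k}\bigr].$$

\begin{lem}\label{embed}
If $J_k$ contains $N\ge k$ primes, then $X_n$ retracts onto a subcomplex
isomorphic to $\Ind(\KG(N,k))$.
\end{lem}

\begin{proof}
Let $Q$ be a set of $N$ primes in $J_k$ and fix $q_0\in Q$. Identify each
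$k$-subset of $Q$ with its product, which lies in $(n/2,n]$. These products
induce a copy of $\Ind(\KG(N,k))$ in $X_n$. Let $\rho$ fix them. Any other
$a\in[n]$ is not a multiple of such a product, so it has fewer than $k$ prime
factors in $Q$. Let $\rho(a)$ be a $k$-subset of $Q$ that contains these prime
factors and also $q_0$.

Suppose that a prime $p$ divides both $a$ and $b$. If $p\in Q$, then $p$ lies
in $\rho(a)\cap\rho(b)$. If $p\notin Q$, then $q_0$ does. So $\rho$ is a
simplicial retraction.
\end{proof}

\begin{thm}\label{univ}
For every nonempty simplicial complex $\Delta$ there is an $s$ such that, for
all large $n$, the complex $X_n$ retracts onto a subcomplex homotopy
equivalent to $\susp^s\Delta$.
\end{thm}

\begin{proof}
Fix a $k$ for which Theorem \ref{kneser} applies with $m=1$ and $N=2k+1$. By
the Prime Number Theorem, $J_k$ contains $2k+1$ primes when $n$ is large. Now
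use Lemma \ref{embed}.
\end{proof}

\begin{cor}
For every finitely generated abelian group $A$ there is a $j$ such that $A$
is a direct summand of $\tH_j(X_n)$ for all large $n$. In particular, $X_n$ is
homotopy equivalent to a wedge of spheres for only finitely many $n$.
\end{cor}

To estimate the total size of the homology we let $k$ grow with $n$. Put
$$L=\frac{\log n}{\log\log n}.$$

\begin{lem}\label{primes}
Let $0<\varepsilon<\frac12$. For all large $n$ there is a
$k\ge(\frac12-\varepsilon)L$ such that $J_k$ contains $2k+1$ primes.
\end{lem}

\begin{proof}
Let $\ell=\lceil(\frac12-\varepsilon)L\rceil$, $y=n^{1/\ell}$ and
$\delta=1/(10\ell)$. Then $\ell=y^{1/2-\varepsilon+o(1)}$. Consider the
integers $k$ with
$$\ell\le k\le\ell+\frac{\ell}{2\log y}.$$
For these we have $e^{-1/2}y\le n^{1/k}\le y$, so $J_k\subseteq[y/2,y]$. The
intervals $J_k$ are pairwise disjoint, because $2^{k+1}\le n$.

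Suppose that each of them contains at most $2k$ primes. Let $u$ be the left
endpoint of $J_k$ and let $u<x\le(1+\delta)u$. Since
$(1+\delta)^2\le2^{1/k}$, the interval $[x,x+\delta x]$ lies in $J_k$. As
$\ell^2\log y=o(y)$, we get
$$\vartheta(x+\delta x)-\vartheta(x)\le2k\log y\le\delta x/2.$$
Taken over all $k$, these $x$ form a set of measure at least
$$\frac{\ell}{2\log y}\cdot\frac{\delta y}{2}=\frac{y}{40\log y}.$$
The integral in Theorem \ref{nt}(b) is then at least
$\delta^2y^3/(640\log y)$. This is a contradiction for large $n$.
\end{proof}

\begin{thm}\label{growth}
Let $B(n)=\sum_j\beta_j(X_n)$, and let $h(n)$ be the largest $j$ with
$\tH_j(X_n)\ne0$. As $n\to\infty$, both $h(n)$ and $\log B(n)$ lie between
$$2^{(1-o(1))L}\quad\text{and}\quad4^{(1+o(1))L}.$$
\end{thm}

\begin{proof}
The complex $X_n$ has at most $n^{h(n)+1}$ nonempty faces of dimension at most
$h(n)$. Hence
$$\log B(n)\le(h(n)+1)\log n.$$
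Since $\log n=2^{o(L)}$, it suffices to bound $h(n)$ from above and $B(n)$
from below.

Let $r=1+\max_{a\le n}\omega(a)$. Assign to each $a\in[n]$ the set of its
prime factors, filled up to size $r$ with new points that are used for no
other number. This identifies $X_n$ with the complex of pairwise intersecting
subfamilies of a family of $n$ distinct $r$-sets. By Theorems \ref{top}(a)
and \ref{nt}(a), $h(n)<4^r=4^{(1+o(1))L}$.

For the lower bound let $\Delta$ consist of three points, so that the Betti
numbers of $\Delta^{*m}$ add up to $2^m$. Take $k$ from Lemma \ref{primes} and
put $m=\lfloor c\binom{2k}{k}\rfloor$. By Theorem \ref{kneser} and Lemma
\ref{embed} we have $B(n)\ge2^m$, where $m\ge2^{(1-2\varepsilon-o(1))L}$.
Finally let $\varepsilon\to0$.
\end{proof}

\begin{rem}
(i) Torsion is just as plentiful. Fix $q\ge2$ and let $\Delta$ be a complex
whose only reduced homology group is $\Z/q$. By the K\"unneth formula the
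total homology of $\Delta^{*m}$ is $(\Z/q)^{2^{m-1}}$. So the total homology
of $X_n$ has a direct summand $(\Z/q)^t$ with $\log t\ge2^{(1-o(1))L}$.

(ii) Goh and Saks used homology to evaluate the sum $\sum(-1)^{|F|}$ over the
members $F$ of their other families, and noted that they could draw no
conclusion for coprime-free sets. Here the sum has about $2^{n/2}$ terms, and
Theorem \ref{growth} bounds its absolute value by $\exp(n^{o(1)})$.
\end{rem}

\section{Independence complexes of Kneser graphs}

It remains to prove Theorem \ref{kneser}. A familiar way of finding homology
in a flag complex is to exhibit an induced cross-polytope with a facet that is
a maximal face; see for instance \cite{FW}. We need a relative form of this
device.

\begin{ddef}
Let $a_1b_1,\dots,a_sb_s$ be pairwise disjoint edges of a graph $G$, each with
a distinguished endpoint $a_i$, called its \emph{pivot}. Let $U$ be the set of
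vertices that are neither pivots nor adjacent to a pivot. The edges form a
\emph{frame} if each of them is a connected component of the subgraph induced
on $U\cup\{a_1,b_1,\dots,a_s,b_s\}$. The subgraph induced on $U$ is the
\emph{residue} of the frame.
\end{ddef}

\begin{lem}\label{frame}
If $G$ has a frame with $s$ edges and residue $R$, then $\Ind(G)$ retracts
onto a subcomplex isomorphic to $\susp^s\Ind(R)$.
\end{lem}

\begin{proof}
The subcomplex is the one induced on $S=U\cup\{a_1,b_1,\dots,a_s,b_s\}$. Let
$\rho$ fix $S$. Each vertex $v\notin S$ is adjacent to some $a_i$; choose one
and put $\rho(v)=b_i$. Suppose that $\rho(v)$ and $\rho(v')$ are adjacent. If
both lie in $U$, then they equal $v$ and $v'$. Otherwise we may assume that
$\rho(v)=a_i$ and $\rho(v')=b_i$. Then $v=a_i$, and $v'$ is a neighbour of
$a_i$. In both cases $v$ and $v'$ are adjacent. So $\rho$ maps independent
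sets to independent sets.
\end{proof}

For a finite set $W$, let $I(W)$ be the bipartite graph whose vertices are the
pairs and the triples of elements of $W$, a pair being adjacent to the triples
that contain it. We first construct two kinds of frames in $I(W)$. Afterwards
we locate many copies of $I(W)$ in a Kneser graph.

\begin{lem}\label{empty}
If $|W|\ge4$, then every vertex of $I(W)$ is a pivot of some frame with empty
residue.
\end{lem}

\begin{proof}
Choose distinct $x,y\in W$. Match each pair $e$ not containing $x$ with the
triple $e\cup\{x\}$. This is an induced matching. Let the pivot be
$e\cup\{x\}$ if $y\in e$, and $e$ otherwise. An unmatched pair contains $x$,
so it lies in a triple containing $x$ and $y$. An unmatched triple avoids $x$,
so it contains a pair avoiding $x$ and $y$. Thus we have a frame with empty
residue. A given pair is a pivot if $x,y$ are chosen outside it, and a given
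triple is a pivot if they are chosen inside it.
\end{proof}

\begin{lem}\label{seed}
For every nonempty simplicial complex $\Delta$ there are a set $W$ with
$|W|\ge7$ and a frame in $I(W)$ whose residue $R$ satisfies
$\Ind(R)\simeq\susp^t\Delta$ for some $t$.
\end{lem}

\begin{proof}
Let $G_1$ be the graph of incomparable pairs of nonempty faces of $\Delta$.
Then $\Ind(G_1)$ is the barycentric subdivision of $\Delta$. Let $G_2$ and
$G_4$ be obtained by subdividing every edge of $G_1$ into two and four edges,
respectively. By Theorem \ref{top}(b) it is enough to realize $G_4$ as a
residue. Note that $G_2$ is bipartite.

We shall construct a graph $H\supseteq G_2$, with edges coloured black, red
and blue, and with a special vertex $o$, such that the following hold.
\begin{itemize}
\item[(a)] The blue edges are the edges $ov$ with $v\in V(G_2)$. The triangles
of $H$ are the triples $ovv'$ with $vv'\in E(G_2)$, together with triangles
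that have one red and two black edges. We call the latter \emph{red
triangles}.
\item[(b)] Each red edge lies in exactly one triangle, which is red. Each
black edge lies in at least one red triangle.
\item[(c)] Any two nonadjacent vertices are joined by a path of two black
edges.
\end{itemize}

Suppose that $H$ is given and let $W=V(H)$. For each nonadjacent pair choose
a path as in (c), and match the pair, as pivot, with the vertex set of this
path. Match each red triangle, as pivot, with its red edge. By (a) and (b),
the pairs in the set $U$ are the blue edges, and the triples in $U$ are the
triangles $ovv'$. They induce the graph obtained by subdividing every edge of
$G_2$ once, which is $G_4$. No black edge is matched or lies in $U$, and each
matched triple consists of its matched pair and two black edges. Moreover no
matched pair lies in a triangle $ovv'$. So we have a frame with residue $G_4$.

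We construct $H$ in three steps.

\emph{Step 1.} Colour the edges of $G_2$ black. Add the vertex $o$ and the
blue edges. For each edge $vv'$ of $G_2$ add a new vertex, joined to one end
by a black edge and to the other by a red edge. The resulting graph $G$
satisfies (a) and (b).

\emph{Step 2.} Let $G^+$ be $G$ together with an auxiliary isolated vertex
$*$, and put $\Lambda=V(G^+)\times\{0,1\}$. Let $C$ be a set containing three
indices for each pair of distinct nonadjacent vertices of $G^+$. Both
$\Lambda$ and $C$ have at least six elements. For $u\in V(G^+)$ define maps
$f_u,g_u\colon C\to\Lambda$ as follows. Let $c$ be an index of the pair
$\{v,v'\}$, written in some fixed order. Put $g_u(c)=(u,1)$ for all $u$, put
$f_u(c)=(u,0)$ for $u\ne v'$, and put $f_{v'}(c)=(v,0)$. Then:
\begin{itemize}
\item[(i)] if $u,u'$ are adjacent, the four letters
$f_u(c),g_u(c),f_{u'}(c),g_{u'}(c)$ are distinct for every $c$;
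\item[(ii)] if $u,u'$ are nonadjacent, $f_u$ and $f_{u'}$ agree at three
indices.
\end{itemize}
Now consider all pairs of maps $f,g\colon C\to\Lambda$ such that
$f(c)\ne g(c)$ for all $c$, and $f$ differs from $f_*$ at no more than two
indices. For each such pair introduce a new vertex $u$, with $f_u=f$ and
$g_u=g$. Let $M$ consist of $V(G)$ and these new vertices. For any $u,u'\in M$
that are not joined by an edge of $G$, the maps $f_u$ and $f_{u'}$ agree
somewhere. Indeed, if one of the two lies in $V(G)$ this follows from (ii),
applied with $*$ when the other is new. If both are new it follows from
$|C|>4$.

\emph{Step 3.} Let $V(H)$ be the disjoint union of $M$ and
$C\times\Lambda\times\{+,-\}$. To the edges of $G$ add
\begin{itemize}
\item black edges from $(c,i,+)$ to $(c,j,-)$, for $c\in C$ and $i\ne j$;
\item black edges from $u$ to both vertices $(c,f_u(c),\pm)$, for $u\in M$ and
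$c\in C$;
\item red edges from $u$ to both vertices $(c,g_u(c),\pm)$, for $u\in M$ and
$c\in C$.
\end{itemize}

The vertices outside $M$ induce a bipartite graph. By (i), two adjacent
vertices of $M$ have no common neighbour outside $M$. So the only new
triangles are
$$\{u,\ (c,f_u(c),\sigma),\ (c,g_u(c),-\sigma)\},\qquad
u\in M,\ c\in C,\ \sigma=\pm.$$
These are red triangles. Each edge between $M$ and its complement lies in
exactly one of them. The edge from $(c,i,+)$ to $(c,j,-)$ lies in at least
one, because some $u\in M$ has $f_u(c)=i$ and $g_u(c)=j$. This proves (a)
and (b).

We check (c). Two nonadjacent vertices $u,u'\in M$ are joined through
$(c,f_u(c),+)$, where $f_u(c)=f_{u'}(c)$. If $u\in M$ is not adjacent to
$(c,i,\sigma)$, then $i\ne f_u(c)$, and they are joined through
$(c,f_u(c),-\sigma)$. Finally let $(c,i,\sigma)$ and $(c',j,\sigma')$ be
nonadjacent. If $c\ne c'$ or $i=j$, they are joined through a vertex $u\in M$
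with $f_u(c)=i$ and $f_u(c')=j$. If $c=c'$ and $i\ne j$, then
$\sigma=\sigma'$, and they are joined through $(c,l,-\sigma)$ for any third
letter $l$.
\end{proof}

Fix $W$ as in Lemma \ref{seed} and put $w=|W|$. Let $k$ be large, and take
$\Omega=\Z/(2k+1)$ as the ground set of $\KG(2k+1,k)$. Regard $W$ as a subset
of $\Omega$, choose a point $x\in\Omega\setminus W$, and put
$P=\Omega\setminus(W\cup\{x\})$. For a $k$-set $A\subseteq\Omega$ write
$j(A)=|A\cap W|$. Since $w\ge7$, the numbers $2,3,w-3,w-2$ are distinct. Call
$A$ \emph{active} if either
\begin{itemize}
\item[(I)] $j(A)\in\{2,w-3\}$, or
\item[(II)] $j(A)\notin\{2,3,w-3,w-2\}$ and $x\notin A$.
\end{itemize}
For a $(k-2)$-set $D\subseteq\Omega\setminus W$, let $I_D$ be the subgraph of
$\KG(2k+1,k)$ induced on the sets
$$D\cup e\quad(e\subseteq W,\ |e|=2)\qquad\text{and}\qquad
\Omega\setminus(D\cup e')\quad(e'\subseteq W,\ |e'|=3).$$
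Two of these are disjoint exactly when they are of different forms and
$e\subset e'$. So $I_D$ is a copy of $I(W)$. The graphs $I_D$ partition the
active sets of type (I).

\begin{lem}\label{active}
The connected components of the subgraph induced on the active sets are the
graphs $I_D$ and single edges. If $A$ is not active and $z\in P\setminus A$,
then its neighbour $\Omega\setminus(A\cup\{z\})$ is active.
\end{lem}

\begin{proof}
Two disjoint $k$-sets $A$ and $B$ miss exactly one point $z$ of $\Omega$.

If $z\in P$, then $j(A)+j(B)=w$ and exactly one of $A,B$ contains $x$. The
map $j\mapsto w-j$ exchanges $\{2,w-3\}$ with $\{w-2,3\}$. So exactly one of
$A,B$ is active. This also proves the second claim.

If $z=x$, then $j(A)+j(B)=w$ and neither set contains $x$. Both are active if
and only if one of them is of type (II), and then so is the other.

If $z\in W$, then $j(A)+j(B)=w-1$ and one of the sets contains $x$. Both are
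active if and only if $\{j(A),j(B)\}=\{2,w-3\}$, and then they lie in the same
$I_D$.

Hence each set of type (II) has exactly one active neighbour, again of type
(II), and all other edges between active sets lie within the graphs $I_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kneser}]
First let $N=2k+1$. Sort the sets $D$ by the sum of their elements in
$\Z/(2k+1)$. The $\lfloor k/2\rfloor$ largest classes together contain at
least
$$\frac{\lfloor k/2\rfloor}{2k+1}\binom{2k+1-w}{k-2}\ge c\binom{2k}{k}$$
sets, where $c>0$ depends only on $w$ and $k$ is large. Choose $m$ of these
sets, and call the corresponding components $I_D$ \emph{reserved}. In each
reserved component take the frame of Lemma \ref{seed}, with residue $R$.

In every other component of the active subgraph choose a vertex uniformly at
random, independently for different components. Take a frame of that
component with empty residue in which the chosen vertex is a pivot. This is
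possible by Lemma \ref{empty}, and trivially so for a single edge. Let $v$ be
the number of vertices of $I(W)$. Each vertex of an unreserved component is
then a pivot with probability at least $1/v$.

Let $A$ be an inactive $k$-set. It has at least $k-w$ active neighbours
$$B_z=\Omega\setminus(A\cup\{z\}),\qquad z\in P\setminus A.$$
They all have the same intersection with $W$, whereas distinct vertices of one
component have distinct intersections with $W$. So they lie in different
components. If they are of type (I), the corresponding sets $D$ are either all
of the form $\Omega\setminus(A\cup W\cup\{z\})$ or all of the form
$(A\setminus W)\cup\{z\}$. These have different sums, so at most $k/2$ of the
components are reserved. Hence the event $\mathcal E_A$ that no $B_z$ is a
pivot has probability at most
$$(1-1/v)^{k/2-w}.$$
This event is determined by the choices in at most $k+1$ components, and each
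component has at most $v(k+1)$ neighbours in the Kneser graph. So
$\mathcal E_A$ is mutually independent of all but at most $v(k+1)^2$ of the
other events. For large $k$ the Local Lemma yields a choice for which every
inactive set is adjacent to a pivot.

For this choice the union of all the frames is a frame of $\KG(2k+1,k)$,
because no edge joins two different components of the active subgraph. Its
residue is the disjoint union of $m$ copies of $R$. By Lemma \ref{frame},
$\Ind(\KG(2k+1,k))$ retracts onto an iterated suspension of
$$\Ind(R)^{*m}\simeq\susp^{tm}(\Delta^{*m}).$$

For $N>2k+1$, regard $\Omega$ as a subset of the ground set. Fix all
$k$-subsets of $\Omega$, and send every other $k$-set $A$ to a $k$-subset of
$\Omega$ containing $(A\cap\Omega)\cup\{x\}$. As in Lemma \ref{embed}, this is
a simplicial retraction of $\Ind(\KG(N,k))$ onto $\Ind(\KG(2k+1,k))$.
\end{proof}

\begin{cor}
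Let $q\ge2$. For all large $k$ and all $N>2k$, the homology of
$\Ind(\KG(N,k))$ has a direct summand $\Z/q$. The sum of the Betti numbers of
$\Ind(\KG(2k+1,k))$ is $\exp\bigl(\Theta\bigl(\binom{2k}{k}\bigr)\bigr)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{kneser} to a complex with homology $\Z/q$, and to three
points. For the upper bound note that $\KG(2k+1,k)$ has fewer than
$2\binom{2k}{k}$ vertices.
\end{proof}

\begin{thebibliography}{HW}

\bibitem[AS]{AS} N.~Alon, J.~H.~Spencer, \emph{The Probabilistic Method},
Fourth Edition, Wiley, Hoboken, NJ, 2016.

\bibitem[Ba]{Ba} J.~A.~Barmak, Star clusters in independence complexes of
graphs, \emph{Adv. Math.} \textbf{241} (2013), 33--57.

\bibitem[Bj]{Bj} A.~Bj\"orner, A cell complex in number theory,
\emph{Adv. in Appl. Math.} \textbf{46} (2011), 71--85.

\bibitem[CG]{CG} N.~J.~Calkin, A.~Granville, On the number of co-prime-free
sets, in \emph{Number Theory: New York Seminar 1991--1995}, Springer, New
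York, 1996, 9--18.

\bibitem[CE]{CE} P.~J.~Cameron, P.~Erd\H os, On the number of sets of integers
with various properties, in \emph{Number Theory (Banff, 1988)}, de Gruyter,
Berlin, 1990, 61--79.

\bibitem[Cs]{Cs} P.~Csorba, Subdivision yields Alexander duality on
independence complexes, \emph{Electron. J. Combin.} \textbf{16}(2) (2009), R11.

\bibitem[FW]{FW} Z.~Feng, G.~Wang, Exploring homological properties of
independent complexes of Kneser graphs, preprint, 2024.

\bibitem[GS]{GS} M.~K.~Goh, J.~Saks, On the homology of several
number-theoretic set families, arXiv:2206.12535.

\bibitem[HW]{HW} G.~H.~Hardy, E.~M.~Wright, \emph{An Introduction to the
Theory of Numbers}, Sixth Edition, Oxford Univ. Press, Oxford, 2008.

\bibitem[Le]{Le} A.~Lew, Collapsibility of simplicial complexes of
hypergraphs, \emph{Electron. J. Combin.} \textbf{26}(4) (2019), P4.10.

\bibitem[SV]{SV} B.~Saffari, R.~C.~Vaughan, On the fractional parts of $x/n$
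and related sequences II, \emph{Ann. Inst. Fourier} \textbf{27}(2) (1977),
1--30.

\end{thebibliography}

\end{document}
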